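\documentclass[aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Parametrization-Independent Bounds on the Small-$x$ Uncertainty of High Energy Neutrino-Nucleon Cross Sections and Consequences for Future Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the ultra-high energy (UHE) charged current (CC) $\nu N$ cross section that assume no functional form for the parton distribution functions (PDFs) below the measured range $x>x_0$. For leading order evolution we give the bounds in closed form. If the input PDFs are non-negative and are fixed by data above $x_0=10^{-5}$ ($10^{-4}$), no continuation to smaller $x$ can lower the cross section at $5\times10^{11}$~GeV by more than about 8\% (15\%). Deformations of any shape and either sign inside a wide envelope below $10^{-5}$ change it by at most 23\%. The bounds also cover nuclear shadowing and, in weaker form, arbitrary dynamics in the saturation region. A second inequality holds at any perturbative order at which parton-level cross sections are non-negative, and needs only published cross sections at lower energies. Finally, we show that an idealized absorption experiment needs more than 600 events to resolve the freedom that remains.
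\end{abstract}

\maketitle

\section{Introduction}

UHE neutrinos interact in the earth at center-of-mass energies beyond those of colliders. An anomalous neutrino-nucleon ($\nu N$) cross section would be evidence for new physics only if it could not be blamed on the PDFs at values of Bjorken-$x$ where there are no data. We therefore need to know how far that region can move the Standard Model prediction.

The published answers depend on the shape assumed for the PDFs. Connolly, Thorne and Waters (CTW)~\cite{CTW} used a gluon with two small-$x$ powers and found uncertainties exceeding a factor of two at the highest energies. Cooper-Sarkar, Mertsch and Sarkar (CSMS)~\cite{CSMS} found a downward uncertainty at $5\times10^{11}$~GeV of either 2\% or 20\%, depending on whether one variant of the gluon is kept. Later calculations include higher orders, small-$x$ resummation, nuclear effects and electroweak corrections~\cite{BGR,Xie,Weigel,Gauld26}. Where they assess the extrapolation, they do so by sampling a family of fits or by comparing a few prescriptions. Here we bound the worst case over all shapes, which to our knowledge has not been done for this cross section.

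We proceed in two steps. Section~\ref{sec:cs} concerns the cross section. We derive the basic inequality in Section~\ref{sec:method}, put it in closed form in Section~\ref{sec:param} and compare with earlier work in Section~\ref{sec:results}. Sections~\ref{sec:sat} and~\ref{sec:higher} treat saturation and higher orders. In Section~\ref{sec:exp} we find how many events an experiment needs before the extrapolation matters. We use no evolution code or simulation, and all numbers follow from the formulas given here and from published tables.

\section{Neutrino-Nucleon Cross Section}
\label{sec:cs}

\subsection{Methodology}
\label{sec:method}

At leading order (LO), with factorization scale $M_W$, the CC cross section is
\begin{equation}
\sigma(E_\nu)=\sigma_W\sum_j\int_0^1dx\,f_j(x,M_W)\,\ell_j(v),\qquad v=\frac{2M_NE_\nu x}{M_W^2},
\label{eq:sigma}
\end{equation}
where $\sigma_W=G_F^2M_W^2/\pi=109$~pb and $v=2.905\times10^{-4}\,xE_\nu/\mathrm{GeV}$. We neglect mixing with the third generation. For a neutrino, integration over the inelasticity $y$ gives
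\begin{equation}
\ell_d=\ell_s=\frac{v}{1+v},\qquad
\ell_{\bar u}=\ell_{\bar c}=\int_0^1\frac{v(1-y)^2\,dy}{(1+vy)^2},\qquad
\ell_b=\Big(1-\frac{\rho}{v}\Big)\,\ell_d(v-\rho)\,\theta(v-\rho),
\end{equation}
with $\rho=m_t^2/M_W^2=4.6$. The other $\ell_j$ vanish. For an antineutrino, quarks and antiquarks are interchanged and our bounds are the same.

An integration by parts gives $\ell_{\bar u}=\int_0^1 2(1-y)\,\ell_d(vy)\,dy$. The function $\ell_d$ is concave and the weight $2(1-y)$ has mean $1/3$, so $\ell_{\bar u}(v)\le\ell_d(v/3)$. From $1-\rho/v\le v/(v+\rho)$ we also have $\ell_b\le v^2/[(v+\rho)(v+1)]\le v/(v+\rho+1)$. Hence
\begin{equation}
0\le\ell_j(v)\le\frac{v}{v+\kappa_j},\qquad \kappa_d=\kappa_s=1,\quad\kappa_{\bar u}=\kappa_{\bar c}=3,\quad\kappa_b=5.6,
\label{eq:kappa}
\end{equation}
with $\kappa_j=\infty$ for the remaining partons.

We label the scale $\mu$ by the evolution that remains,
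\begin{equation}
\tau=\int_{\mu^2}^{M_W^2}\frac{dk^2}{k^2}\,\frac{\alpha_s(k^2)}{2\pi},
\end{equation}
so that the DGLAP equations~\cite{AP} read $-\partial_\tau f_i=\sum_jP_{ij}\otimes f_j$. The input scale is $Q_0^2=1.9$~GeV$^2$, with charm active from $Q_0$ and bottom from its mass. We set $\tau(Q_0)=\tau_0=0.26$, the value for a two-loop coupling with $\alpha_s(M_Z)=0.120$.

With saturation in mind, we require these equations only in a region $\tau<\tau_*(x)$. Here $\tau_*$ is non-negative, non-decreasing in $x$ and equal to $\tau_0$ for $x\ge x_0$. The usual case is $\tau_*\equiv\tau_0$. The convolution at $x$ involves only larger momentum fractions, so the equations close on this region. Let $h_j$ be the difference between two solutions whose inputs agree for $x\ge x_0$, and let $\delta\sigma$ be the difference between their cross sections.

To handle the soft singularity, we impose $1-z>\epsilon$ in both the real and the virtual terms and let $\epsilon\to0$ at the end. Each LO kernel is then a non-negative function plus, on the diagonal, a multiple of $\delta(1-z)$. The latter can be removed by an integrating factor, which is why LO evolution preserves positivity~\cite{BLT}. Multiplying the equation for $h_i$ by the sign of $h_i$ gives
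\begin{equation}
-\partial_\tau|h_i|\le\sum_j\hat P_{ij}\otimes|h_j|.
\label{eq:abs}
\end{equation}
In $\hat P$ all ten quarks and antiquarks are active at every scale, while the virtual gluon term has its $n_f=4$ value. Both choices can only increase the right-hand side.

We now define weights $R_j$ by the adjoint equation
\begin{equation}
\partial_\tau R_j(v,\tau)=\sum_i\int_0^1dz\,\hat P_{ij}(z)\,R_i(zv,\tau),\qquad R_j(v,0)=\frac{v}{v+\kappa_j}.
\label{eq:adjoint}
\end{equation}
This equation also preserves positivity, so $R_j\ge0$. Let $H_j$ equal $|h_j|$ inside the region and zero outside. Outside, the virtual terms vanish and $\hat P\otimes H\ge0$. At fixed $\tau$, Eqs.~(\ref{eq:abs}) and~(\ref{eq:adjoint}) then give
\begin{equation}
-\sum_i\int_{\rm inside}dx\,R_i\,\partial_\tau|h_i|
\le\sum_{i,j}\int_0^1dx\,R_i\,(\hat P_{ij}\otimes H_j)
=\sum_j\int_{\rm inside}dx\,|h_j|\,\partial_\tau R_j .
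\end{equation}
Thus $\sum_j\int_{\rm inside}dx\,\partial_\tau(R_j|h_j|)\ge0$. We integrate over $\tau$ and exchange the order of integration, so that $\tau$ runs from $0$ to $\tau_*(x)$ at each $x$. By Eqs.~(\ref{eq:sigma}) and~(\ref{eq:kappa}), the boundary term at $\tau=0$ is at least $|\delta\sigma|/\sigma_W$, and so the term at $\tau_*$ is too.

The quarks can be combined. The difference $(R_d+R_{\bar d})-(R_q+R_{\bar q})$ is non-negative at $\tau=0$ and evolves with $P_{qq}$ alone, so it stays non-negative. With $R_\Sigma=(R_d+R_{\bar d})/2$ and $h_\Sigma=2\sum_q\max(|h_q|,|h_{\bar q}|)$, we obtain
\begin{equation}
|\delta\sigma|\le\sigma_W\int_0^{x_0}dx\,\Big[h_\Sigma R_\Sigma+|h_g|R_g\Big]_{\tau=\tau_*(x)} .
\label{eq:master}
\end{equation}
Nothing has been assumed about the shape, sign or flavor composition of $h$, or about the target.

\subsection{Parametrizations}
\label{sec:param}

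We take $\tau_*\equiv\tau_0$ and allow any deformation of the input that lies inside the envelope
\begin{equation}
xh_\Sigma\le A_\Sigma\,(x_0/x)^\lambda,\qquad x|h_g|\le A_g\,(x_0/x)^\lambda\qquad(x<x_0),
\label{eq:envelope}
\end{equation}
with $0\le\lambda<1/2$. Such a deformation carries a momentum fraction of at most $(A_\Sigma+A_g)x_0/(1-\lambda)$, so the sum rule places no practical restriction on it. If $v_0$ is the value of $v$ at $x_0$, Eq.~(\ref{eq:master}) becomes
\begin{equation}
|\delta\sigma|\le\sigma_W\,(A_\Sigma\Delta_\Sigma+A_g\Delta_g),\qquad
\Delta_j(v_0)=\int_0^{v_0}\frac{dv}{v}\Big(\frac{v_0}{v}\Big)^{\lambda}R_j(v,\tau_0).
\label{eq:bound}
\end{equation}
The $\Delta_j$ depend on $x_0$ and $E_\nu$ only through their product.

For $0<\mathrm{Re}\,\omega<1$ we write $\int_0^\infty dv\,v^{-\omega-1}R_j=\pi a_j(\omega,\tau)/\sin\pi\omega$. Then $a_j(\omega,0)=\kappa_j^{-\omega}$, and Eq.~(\ref{eq:adjoint}) becomes $\partial_\tau a_j=\sum_i\gamma_{ij}a_i$. With $p_n=1/(\omega+n)$ and $S=\psi(\omega+2)+\gamma_E$, the anomalous dimensions are
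\begin{align}
\gamma_{qq}&=\tfrac43\left(\tfrac32+p_1-p_2-2S\right), &
\gamma_{qg}&=\tfrac12\,(p_1-2p_2+2p_3),\nonumber\\
\gamma_{gq}&=\tfrac43\,(2p_0-2p_1+p_2), &
\gamma_{gg}&=6\,(p_0-p_1+p_2-p_3-S)+\tfrac{25}{6}.
\end{align}
The mean of the ten quark weights starts at $\bar a=(2+2\cdot3^{-\omega}+5.6^{-\omega})/10$ and mixes with the gluon. Deviations from the mean evolve with $\gamma_{qq}$. Setting $\gamma_\pm=(\gamma_{gg}\pm\gamma_{qq})/2$ and $\Omega^2=\gamma_-^2+10\gamma_{qg}\gamma_{gq}$, we find
\begin{align}
a_\Sigma&=\bar a\,e^{\gamma_+\tau}\Big(\cosh\Omega\tau-\frac{\gamma_-}{\Omega}\sinh\Omega\tau\Big)+\Big(\frac12-\bar a\Big)e^{\gamma_{qq}\tau},\nonumber\\
a_g&=10\gamma_{qg}\,\bar a\,e^{\gamma_+\tau}\,\frac{\sinh\Omega\tau}{\Omega}.
\label{eq:a}
\end{align}

A saddle point inversion would not preserve the inequality, so we use Poisson summation, whose error has a definite sign for a non-negative function~\cite{AW}. Let $Y=\ln v_0$ and $F(Y)=e^{-Y/2}\Delta_j\ge0$. Its Fourier transform is
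\begin{equation}
\int dY\,e^{-i\eta Y}F(Y)=\frac{\pi\,a_j(\omega,\tau_0)}{(\omega-\lambda)\cosh\pi\eta},\qquad\omega=\tfrac12+i\eta .
\end{equation}
This is analytic in a strip and falls exponentially, so the summation formula applies. With $\omega_k=1/2+ik/4$,
\begin{equation}
F(Y)\le\sum_{n=-\infty}^{\infty}F(Y+8\pi n)=\frac18\sum_{k=-\infty}^{\infty}\frac{a_j(\omega_k,\tau_0)\,e^{ikY/4}}{(\omega_k-\lambda)\cosh(\pi k/4)} .
\end{equation}
Each $a_j$ is a Mellin moment of a positive measure, so $|a_j(\omega_k)|\le a_j(1/2)$. Also $|\omega_k-\lambda|\ge|k|/4$. The terms with $|k|\ge4$ therefore add up to at most $a_j(1/2)\sum_{k\ge4}[k\cosh(\pi k/4)]^{-1}<0.035\,a_j(1/2)$. This leaves
\begin{equation}
\Delta_j\le\sqrt{v_0}\,\Big[B_0+\sum_{k=1}^3B_k\cos\Big(\frac k4\ln v_0-\varphi_k\Big)\Big],
\label{eq:closed}
\end{equation}
where
\begin{equation}
B_0=a_j(\tfrac12,\tau_0)\Big(\frac{1}{4-8\lambda}+0.035\Big),\qquad
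B_ke^{-i\varphi_k}=\frac{a_j(\omega_k,\tau_0)}{4(\omega_k-\lambda)\cosh(\pi k/4)} .
\end{equation}
Equation~(\ref{eq:closed}) is an inequality valid at every energy and involves no fit. Table~\ref{tab:moments} lists the moments needed for any $\lambda$. Tables~\ref{tab:coeff} and~\ref{tab:delta} give the coefficients and the bounds for $\lambda=1/6$, which is close to the slope of the input sea fitted at HERA.

\begin{table}
\caption{Anomalous dimensions and weights at $\omega_k=1/2+ik/4$ and $\tau_0=0.26$.\label{tab:moments}}
\begin{tabular}{lcccc}\hline\hline
 & $k=0$ & $k=1$ & $k=2$ & $k=3$\\\hline
$\gamma_{qq}$ & $-1.059$ & $-1.097-0.417i$ & $-1.204-0.806i$ & $-1.359-1.150i$\\
$10\gamma_{qg}$ & $2.190$ & $2.125-0.348i$ & $1.954-0.631i$ & $1.729-0.818i$\\
$\gamma_{gq}$ & $4.089$ & $3.065-1.898i$ & $1.579-2.236i$ & $0.708-1.897i$\\
$\gamma_{gg}$ & $5.170$ & $2.819-4.999i$ & $-0.660-6.465i$ & $-2.836-6.366i$\\
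$a_\Sigma$ & $0.5407$ & $0.4090\,e^{-0.349i}$ & $0.3455\,e^{-0.328i}$ & $0.3319\,e^{-0.343i}$\\
$a_g$ & $0.4255$ & $0.2610\,e^{-1.161i}$ & $0.1323\,e^{-1.614i}$ & $0.0845\,e^{-1.827i}$\\\hline\hline
\end{tabular}
\end{table}

\begin{table}
\caption{Coefficients in Eq.~(\ref{eq:closed}) for $\lambda=1/6$.\label{tab:coeff}}
\begin{tabular}{lccccccc}\hline\hline
 & $B_0$ & $B_1$ & $B_2$ & $B_3$ & $\varphi_1$ & $\varphi_2$ & $\varphi_3$\\\hline
$\Sigma$ & 0.2217 & 0.1853 & 0.0573 & 0.0190 & 0.992 & 1.311 & 1.495\\
$g$ & 0.1745 & 0.1182 & 0.0219 & 0.0048 & 1.804 & 2.596 & 2.980\\\hline\hline
\end{tabular}
\end{table}

\begin{table}
\caption{Bounds on $\sigma_W\Delta_j$ in pb for $\lambda=1/6$.\label{tab:delta}}
\begin{tabular}{lccccccccc}\hline\hline
$x_0E_\nu$ (GeV) & $10^3$ & $10^4$ & $10^5$ & $5\times10^5$ & $10^6$ & $5\times10^6$ & $10^7$ & $5\times10^7$ & $10^8$\\\hline
$\Sigma$ & 14 & 77 & 275 & 540 & 698 & 1220 & 1560 & 2820 & 3630\\
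$g$ & 5.2 & 31 & 153 & 394 & 570 & 1250 & 1700 & 3380 & 4490\\\hline\hline
\end{tabular}
\end{table}

\subsection{Uncertainties}
\label{sec:results}

For a lower bound, the unknown input needs no envelope as long as it is non-negative. Among all such inputs that agree with a reference fit for $x\ge x_0$, the one that vanishes below $x_0$ has the smallest cross section. The largest possible loss is therefore bounded by Eq.~(\ref{eq:bound}) with any envelope that contains the reference itself.

We take as reference the HERAPDF1.0 input~\cite{HERA},
\begin{align}
xg&=6.8\,x^{0.22}(1-x)^{9.0},\nonumber\\
xu_v&=3.7\,x^{0.67}(1-x)^{4.7}(1+9.7x^2), & xd_v&=2.2\,x^{0.67}(1-x)^{4.3},\nonumber\\
x\bar u&=0.113\,x^{-0.165}(1-x)^{2.6}, & x(\bar d+\bar s)&=0.163\,x^{-0.165}(1-x)^{2.4}.
\label{eq:hera}
\end{align}
Removing it below $x_0\le10^{-4}$ gives $x|h_g|<1$ and $xh_\Sigma\le0.56\,x^{-0.165}<4\,(10^{-5}/x)^{1/6}$. We thus use $A_g=1$ and $A_\Sigma=4\,(10^{-5}/x_0)^{1/6}$. The resulting limits in pb hold equally for any other reference inside this envelope. They appear in the first three rows of Table~\ref{tab:results}, where we divide by the CSMS central values to set the scale. HERA data reach $x\sim10^{-4}$--$10^{-5}$, and forward charm production at LHCb constrains the gluon down to about $10^{-6}$~\cite{GR}.

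An upper bound does need an envelope, because partons with $v\sim1$ scatter efficiently while carrying almost no momentum. An envelope also lets us drop the assumption of a non-negative input, which is not guaranteed at low scales beyond LO~\cite{CFH,CRS}. In the fourth row we take $x_0=10^{-5}$, $A_\Sigma=4$ and $A_g=10$. The sea may then be removed or doubled, and $xg$ may be shifted by $\pm10$ at $x=10^{-5}$ and by $\pm32$ at $x=10^{-8}$, against reference values below one. Other choices follow linearly from Table~\ref{tab:delta}.

\begin{table}
\caption{Largest change in the CC cross section from $x<x_0$, in percent of the CSMS central value. The last two rows are published total PDF uncertainties, relative to their own central values. The CTW row is evaluated from their parametrizations, and the CSMS row includes their negative gluon variant.\label{tab:results}}
\begin{tabular}{lcccc}\hline\hline
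$E_\nu$ (GeV) & $10^9$ & $10^{10}$ & $10^{11}$ & $5\times10^{11}$\\
$\sigma_{\rm CC}$ (pb)~\cite{CSMS} & 11000 & 24000 & 48000 & 75000\\\hline
Non-negative input, $x_0=10^{-4}$ & $-8.2$ & $-10.3$ & $-12.4$ & $-14.8$\\
Non-negative input, $x_0=10^{-5}$ & $-3.1$ & $-5.2$ & $-7.0$ & $-8.2$\\
Non-negative input, $x_0=10^{-6}$ & $-0.8$ & $-2.0$ & $-3.7$ & $-4.8$\\
Either sign, $x_0=10^{-5}$ & $\pm5.6$ & $\pm11$ & $\pm18$ & $\pm23$\\
With saturation (Section~\ref{sec:sat}) & $\pm27$ & $\pm39$ & $\pm62$ & $\pm89$\\
NLO, conditional (Section~\ref{sec:higher}) & $-6$ & $-11$ & $-16$ & $-19$\\\hline
CTW & $-17,+21$ & $-35,+49$ & $-53,+95$ & $-64,+143$\\
CSMS & $-3.9,+3.1$ & $-8.5,+3.6$ & $-15.2,+4.0$ & $-20.3,+4.2$\\\hline\hline
\end{tabular}
\end{table}

Our rows are worst cases for the region $x<x_0$, while the published rows are confidence intervals that also contain the errors at $x>x_0$. The comparison is still informative, since CTW attribute the growth of their band to $x\lesssim10^{-5}$. At $5\times10^{11}$~GeV their downward uncertainty is nearly eight times the largest loss that a non-negative input in that region can cause. Their upward uncertainty is six times our two-sided bound. CTW noted that their lower edge involves negative PDFs, and Table~\ref{tab:results} shows how little of it the unmeasured region can supply without them.

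Among recent calculations, Weigel {\it et al.}~\cite{Weigel} quote a 12\% uncertainty for protons at $5\times10^{10}$~GeV. Xie {\it et al.}~\cite{Xie} find a few tens of percent for nuclei at UHE, and identify the small-$x$ extrapolation and far shadowing as the obstacles to doing better. Our bound applies to nuclei without change. Two nuclear inputs that agree above $10^{-5}$, and lie anywhere between zero and the free nucleon input below it, differ by no more than the second row of Table~\ref{tab:results}. Within this class, any larger spread must come from $x>10^{-5}$, where colliders can measure it.

It has long been known that evolution reduces the sensitivity to a soft small-$x$ input~\cite{DeRujula,BF}, and Gl\"uck, Kretzer and Reya used this to predict UHE cross sections from one valence-like input~\cite{GKR}. The method closest to ours is that of Dutrieux, Winn and Bertone~\cite{DWB}, who numerically integrated an assumed error profile against the LO evolution operator for generalized parton distributions. What we add are the inequalities for the $\nu N$ cross section, their closed form, and the two extensions that follow.

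\subsection{Saturation}
\label{sec:sat}

Linear evolution may fail at small $x$ and low scales. Suppose it holds only for $\mu^2>\min[Q_0^2(x_0/x)^{0.3},M_W^2]$, a boundary with approximately the slope of the saturation line of Ref.~\cite{GBW}. Equation~(\ref{eq:master}) then applies whatever happens below the boundary, but we need the weights for all $\tau\le\tau_0$.

The functions $\frac12\sqrt v\,a_j(\frac12,\tau)$ solve Eq.~(\ref{eq:adjoint}). They are at least $R_j$ at $\tau=0$, because $v/(v+\kappa)\le\frac12\sqrt{v/\kappa}$, and hence at every $\tau$. At $\omega=1/2$, Eq.~(\ref{eq:a}) shows that $a_g$ increases with $\tau$. It also shows that $a_\Sigma$ is a positive combination of exponentials, so it is convex and bounded by the larger of its endpoint values, $0.5$ and $0.5407$. Therefore $R_\Sigma\le0.271\sqrt v$ and $R_g\le0.213\sqrt v$. Imposing Eq.~(\ref{eq:envelope}) on the boundary gives
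\begin{equation}
|\delta\sigma|\le\sigma_W\sqrt{v_0}\;\frac{0.271A_\Sigma+0.213A_g}{1/2-\lambda}.
\end{equation}
Saturated densities are expected to grow roughly as $\mu^2$ along the boundary, which suggests $\lambda=0.3$. The fifth row of Table~\ref{tab:results} uses this value with $x_0=10^{-5}$, $A_\Sigma=4$ and $A_g=10$. The bound is much weaker, but it still excludes a doubling of the cross section at the energies listed. It does not cover nonlinear corrections above the boundary.

\subsection{Higher Orders}
\label{sec:higher}

At leading twist and at any order, with or without small-$x$ resummation, the cross section has the form
\begin{equation}
\sigma[f](E_\nu)=\sum_j\int_0^1dx\,f_j(x,Q_0)\,r_j(xE_\nu).
\end{equation}
The parton-level cross sections $r_j$ contain the evolution and the coefficient functions, and do not depend on the input. Define the displaced input $f^z(x)=z^{-1}f(x/z)\,\theta(z-x)$. A change of variables gives
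\begin{equation}
\sigma[f^z](E_\nu)=\sigma[f](zE_\nu).
\label{eq:shift}
\end{equation}
A published table of $\sigma_{\rm ref}=\sigma[f]$ thus contains the response to every displaced copy of its own input $f$.

Now assume $r_j\ge0$. This is equivalent to requiring that the calculation never give a negative total cross section for a non-negative input. It holds at LO by Section~\ref{sec:method}, and we have not proved it beyond LO. Under this assumption, Eq.~(\ref{eq:shift}) implies
\begin{equation}
|h_j|\le\sum_nc_nf_j^{z_n}\ \text{for all }j\quad\Longrightarrow\quad|\delta\sigma(E_\nu)|\le\sum_nc_n\,\sigma_{\rm ref}(z_nE_\nu).
\end{equation}
In particular, let $f\ge0$ and $f\le cf^z$ for $x<x_0$. Then every non-negative continuation of $f$ below $x_0$ satisfies
\begin{equation}
\sigma(E_\nu)\ge\sigma_{\rm ref}(E_\nu)-c\,\sigma_{\rm ref}(zE_\nu),
\label{eq:floor}
\end{equation}
at the perturbative order of the reference calculation.

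For the average of $\nu$ and $\bar\nu$ on an isoscalar target, it is enough to check the condition for $g$ and for the singlet $\Sigma=\sum_q(q+\bar q)$. This neglects terms of order $m_c^2/M_W^2$ and the strange contribution to $xF_3$. Since $\int(\ell_d-\ell_{\bar u})\,dv/v=3/2$, we estimate the latter as $\frac38\sigma_W\,x(s+\bar s)$ at $v\sim1$, which is below 0.4\% of $\sigma$ at our energies.

We take $x_0=10^{-5}$ and $4x_0\le z\le5x_0$, so that $\xi=x/z\le1/4$. For Eq.~(\ref{eq:hera}), the sea contributes at least $0.552-1.37\xi$ to $\xi^{1.165}\Sigma(\xi)$. The valence quarks contribute at least $5.9\,(3/4)^{4.7}\xi>1.5\xi$. Hence $\xi\Sigma(\xi)\ge0.552\,\xi^{-0.165}$, while $x\Sigma(x)\le0.555\,x^{-0.165}$ for $x<x_0$. For the gluon, $xg(x)/[\xi g(\xi)]\le z^{0.22}(4/3)^9<2$. Both conditions are met by $c=z^{-0.17}$.

The CSMS tables were computed at next-to-leading order (NLO) with HERAPDF1.5, which adds high-$Q^2$ data to HERAPDF1.0~\cite{Radescu}. We assume that the same $c$ holds for the update, and have not checked this against its parameters. With $z=5\times10^{-5}$, the subtractions at $10^9$, $10^{10}$ and $10^{11}$~GeV are $5.39$ times $125$, $475$ and $1400$~pb. With $z=4\times10^{-5}$, the subtraction at $5\times10^{11}$~GeV is $5.59\times2550$~pb. These give the sixth row of Table~\ref{tab:results}. It is weaker than the LO bound, as expected, since the displaced copy contains many more partons than are being removed.

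\section{Cross Section Constraints}
\label{sec:exp}

\subsection{Motivation}

CTW proposed measuring the cross section from the zenith angle distribution in a subterranean detector, and suggested that UHE measurements could constrain the PDFs at extremely small $x$. Detailed forecasts have since been made for such measurements~\cite{DK,VBG,EPB}. Our bounds limit the size of the small-$x$ signal, so we can ask how many events are needed to see it.

\subsection{Projected Sensitivity}

We consider an isotropic flux of known energy, a detector with uniform efficiency and perfect resolution, and pure absorption in a uniform sphere of radius $R$. The detector is at depth $d$. Let $r=R-d$ and $D_h^2=R^2-r^2$. By the law of cosines, the zenith angle and the path length $D$ are related by $\cos\theta_z=(D_h^2-D^2)/(2rD)$. For interaction length $L$, events are therefore distributed as
\begin{equation}
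\frac{dP}{dD}=\frac1Z\Big(1+\frac{D_h^2}{D^2}\Big)e^{-D/L},\qquad d\le D\le2R-d .
\end{equation}
Keeping only downgoing directions and using the convexity of the exponential gives $Z\ge2re^{-\bar D/L}$. Here $\bar D=[(D_h^2-d^2)/2+D_h^2\ln(D_h/d)]/(2r)$ is the mean downgoing path, which is 1.5~km for $d=250$~m. Since $L\propto1/\sigma$, the Fisher information on $\ln\sigma$ per event is
\begin{equation}
I=\frac{\mathrm{Var}(D)}{L^2}\le\frac{1}{ZL^2}\int_0^\infty dD\,(D^2+D_h^2)\,e^{-D/L}\le\frac{2L+D_h^2/L}{2r}\,e^{\bar D/L}.
\end{equation}
By the Cram\'er-Rao inequality, an unbiased estimate of $\ln\sigma$ from $N$ events has a standard deviation of at least $1/\sqrt{NI}$.

For ice and the CSMS total cross sections, $L=1180$, $539$, $266$ and $171$~km at the four energies of Table~\ref{tab:results}. These give $I\le0.19$, $0.086$, $0.043$ and $0.029$. We take the neutral current cross section to shift by the same fraction as the CC one. Resolving the two-sided bound in the fourth row at one standard deviation then takes more than 600 events at each energy. With 100 events at $10^{10}$~GeV, the statistical error is at least 34\%, three times that bound. At this sample size, extrapolations inside our envelope are not the limiting uncertainty in a search for enhanced cross sections.

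\section{Conclusions}

We have bounded the effect of the unmeasured small-$x$ region on UHE $\nu N$ cross sections without choosing a parametrization. At LO the bound is given in closed form by Eqs.~(\ref{eq:bound}) and~(\ref{eq:closed}). With the input fixed above $x=10^{-5}$, the CC cross section at $5\times10^{11}$~GeV can fall by at most about 8\% for any non-negative continuation, including any pattern of nuclear shadowing. It can move by at most 23\% for deformations of either sign inside a wide envelope. An idealized absorption experiment would need many hundreds of events to see such a change.

We have not produced new central values, and the PDF errors at $x>x_0$ must still be propagated in the usual way. Our explicit constants are those of LO evolution. At higher orders Eq.~(\ref{eq:floor}) provides a lower bound from existing tables, and gives $-19\%$ at NLO under the two assumptions stated in Section~\ref{sec:higher}.

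\end{document}
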